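\documentclass[leqno,10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=24cm,totalwidth=16cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cR{{\mathcal R}}
\def\cB{{\mathcal B}}
\def\sg{\sigma}
\def\wtilde{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title{Descent of the parameterized Galois theory of difference equations\\
A proof by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the descent theorem of Di Vizio and Hardouin: for one derivation, the
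parameterized Galois theory of linear difference equations can be set up over an algebraically
closed field of constants. The Picard-Vessiot ring is built as a difference ring only. It is then
embedded in a ring of sequences, and the termwise derivation of sequences is projected back onto it.
No differential kernel and no prime decomposition is needed. The proof also shows that, over any
field of constants, each classical Picard-Vessiot ring extends to a parameterized one with the
same constants.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\subsection*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This note gives an elementary proof of the descent theorem of \cite{DVH12}.
Let $F$ be a field of characteristic zero with an automorphism $\sg$ and a derivation $\partial$
that commute, and let $K=F^\sg$. To a system $\sg(Y)=AY$ with $A\in GL_\nu(F)$, C.~Hardouin and
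M.~Singer \cite{HS08} associate a ring generated by a fundamental solution and its derivatives, and
a differential algebraic group which governs the differential relations among the solutions.
They require $K$ to be differentially closed. L.~Di Vizio and C.~Hardouin removed this requirement
\cite[Proposition 1.16, Corollary 1.19, Proposition 1.20]{DVH12}. We prove their three statements
in full:
\begin{itemize}
\item for any $K$, the system has a $\partial$-Picard-Vessiot ring which is simple as a $\sg$-ring
(see Theorem \ref{thm:main});
\item if $K$ is algebraically closed, this ring has no new $\sg$-constants
(see Corollary \ref{cor:const});
\item its automorphisms then form a linear $\partial$-group scheme over $K$, which becomes the group of
\cite{HS08} over a differential closure of $K$ (see Proposition \ref{prop:group}).
\end{itemize}
The applications to $q$-dependency, which form the second part of \cite{DVH12}, are not revisited here.

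The difficulty lies in the first statement. Its proof in \cite{DVH12} is due to M.~Wibmer, who gave
a version for general difference-differential systems in \cite{Wib12}. Both papers look for a maximal
$\sg$-ideal of a ring of differential polynomials which is stable under $\partial$. They build it
order by order, and must show each time that differentiating the relations already chosen does not
produce the unit ideal. This is done by passing to minimal primes and applying B.~Lando's theorem on
the prolongation of differential kernels \cite{Lan70}. The group is compared with that of \cite{HS08}
through differential Tannakian categories \cite{GGO13}. For linear differential equations,
O.~Le\'on S\'anchez and J.~Nagloo \cite[\S3]{LSN16} have another argument: they take a differential
closure of the base field without regard to the parametric derivation, and extend the latter to it by a
theorem of Kolchin. That argument does not treat difference equations.

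As in \cite{LSN16}, we construct the ring first and the derivation afterwards. The derivation comes
from the following observation. Suppose that a simple $\sg$-ring $\cR$ lies in a ring $T$ on which
$\partial$ is already defined, and that $\partial(\cR)$ lies in the $\cR$-span of the $\sg$-constants of
$T$. This span has an $\cR$-linear projection $p$ onto $\cR$ that commutes with $\sg$, and
\emph{$p\circ\partial$ is a derivation of $\cR$ that commutes with $\sg$}. A ring of sequences serves as $T$.
So derivatives of all orders are defined at once, and no ideal has to be prolonged.
Besides two short lemmas, proved below, the existence proof uses only the fact that in characteristic zero
a derivation of a field extends to any larger field \cite[Ch.~V, \S16]{Bou}.

The ingredients are classical. Lemma \ref{lem:basis} is a form of the linear disjointness of constants
(compare \cite[Lemma 6.11]{HS08}). Lemma \ref{lem:sum} is M.~Karr's criterion for sum extensions
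\cite{Kar81}; for rings, see \cite{Sch17}. Prolonged systems are used in \cite{HS08}, and embeddings
into sequences in \cite{vdPS97}. The proof of Proposition \ref{prop:group} is the usual torsor argument,
included for completeness. What we have not seen elsewhere is the projection of the derivation, and the
resulting fact that the constants of any given classical Picard-Vessiot ring can be kept unchanged.

\subsection*{Short glossary of difference-differential algebra}

Rings are commutative $\Q$-algebras with unit. A \emph{$\sg$-ring} is a ring $R$ with an automorphism $\sg$,
and $R^\sg$ is its subring of fixed elements, or \emph{constants}. A \emph{$(\sg,\partial)$-ring} also carries
a derivation $\partial$ commuting with $\sg$. Extensions and morphisms respect the operators named.
Operators act on matrices entry by entry, and on power series in $t$ coefficient by coefficient.
We write $F\{\cdots\}_\partial$ for the $F$-algebra generated by the given elements and all their derivatives.

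A \emph{$\sg$-ideal} is an ideal $I$ with $\sg(I)\subset I$. A nonzero $\sg$-ring $R$ is \emph{$\sg$-simple} if
its only $\sg$-ideals are $0$ and $R$. In that case $R^\sg$ is a field, since a nonzero constant generates a
$\sg$-ideal, and every $\sg$-morphism from $R$ to a nonzero $\sg$-ring is injective.
A maximal $\sg$-ideal $I$ of any $\sg$-ring equals $\sg^{-1}(I)$, so the quotient by $I$ is a $\sg$-simple $\sg$-ring.

\section{Picard-Vessiot rings with one differential parameter}

\emph{Throughout, $F$ is a $(\sg,\partial)$-field of characteristic zero and $K=F^\sg$.
Nothing is assumed on $K$ unless stated.} We fix a system
\begin{equation}\label{eq:sys}
\sg(Y)=AY,\qquad A\in GL_\nu(F).
\end{equation}

\subsection{Simple difference rings}

\begin{defn}
A \emph{classical Picard-Vessiot ring} for \eqref{eq:sys} is a $\sg$-simple extension
$F[Z,\det Z^{-1}]$ of $F$, where $Z$ is an invertible $\nu\times\nu$ matrix with $\sg(Z)=AZ$.
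A \emph{$\partial$-Picard-Vessiot ring} is a $(\sg,\partial)$-extension $F\{Z,\det Z^{-1}\}_\partial$ of $F$, with
$Z$ as before, having no nontrivial ideal stable under both $\sg$ and $\partial$.
\end{defn}

Classical Picard-Vessiot rings always exist: give $F[X,\det X^{-1}]$ the automorphism defined by
$\sg(X)=AX$ and divide by a maximal $\sg$-ideal.

\begin{lemma}\label{lem:basis}
Let $R\subset T$ be $\sg$-rings, with $R$ $\sg$-simple, and let $M\subset T$ be the $R$-span of $T^\sg$. Then:
\begin{enumerate}
\item there is an $R$-linear map $p:M\to R$ which commutes with $\sg$ and is the identity on $R$;
\item the product map $R\otimes_{R^\sg}T^\sg\to T$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cB$ be a maximal $R$-linearly independent subset of $T^\sg$ containing $1$, and let $N$ be its $R$-span.
For $c\in T^\sg$, the set $\{r\in R: rc\in N\}$ is a $\sg$-ideal. It is nonzero by maximality of $\cB$,
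so it contains $1$. Hence $\cB$ is an $R$-basis of $M$, and $\sg$ acts on $M$ coordinate by coordinate.
Take for $p$ the coordinate along $1$. Moreover $\cB$ is an $R^\sg$-basis of $T^\sg$, which gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $R$ be a $\sg$-simple ring and $b\in R$. There is a $\sg$-simple extension $R[w]$ of $R$ such that
$\sg(w)=w+b$ and $R[w]^\sg=R^\sg$.
\end{lemma}

\begin{proof}
If $\sg(w)=w+b$ has a solution in $R$, there is nothing to prove. Otherwise let $w$ be an indeterminate and set
$\sg(w)=w+b$. No monic polynomial $w^n+aw^{n-1}+\cdots$ with $n\geq1$ is fixed by $\sg$: we would have
$nb+\sg(a)=a$, and $-a/n$ would be a solution in $R$. The leading coefficient of a nonzero fixed polynomial lies in the
field $R^\sg$, so it follows that $R[w]^\sg=R^\sg$.

Let $I$ be a nonzero $\sg$-ideal of $R[w]$, and $n$ the least degree of its nonzero elements. The coefficients of
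$w^n$ in the elements of $I$ of degree at most $n$ form a nonzero $\sg$-ideal of $R$, so $I$ contains a monic $f$ of
degree $n$. Then $\sg(f)-f\in I$ has smaller degree, hence is zero. Therefore $n=0$ and $1\in I$.
\end{proof}

\subsection{Existence by projection of a derivation}

\begin{thm}\label{thm:main}
Let $\cR_0=F[Z,\det Z^{-1}]$ be any classical Picard-Vessiot ring for \eqref{eq:sys}. There exist a $\sg$-extension
$\cR$ of $\cR_0$ and a derivation $D$ of $\cR$, extending $\partial$ and commuting with $\sg$, such that:
\begin{enumerate}
\item $\cR=F\{Z,\det Z^{-1}\}_D$;
\item $\cR$ is $\sg$-simple;
\item $\cR^\sg=\cR_0^\sg$.
\end{enumerate}
In particular, \eqref{eq:sys} has a $\sg$-simple $\partial$-Picard-Vessiot ring.
\end{thm}

\begin{proof}
\emph{The ring.} Put $A_k=\partial^k(A)/k!$ and $A(t)=\sum_{k\geq0}A_kt^k$, so that
$\partial A(t)=\frac{d}{dt}A(t)$. We adjoin to $\cR_0$ the coefficients of a series $Z(t)=\sum_{k\geq 0}Z_kt^k$
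with $Z_0=Z$ and
\begin{equation}\label{eq:series}
\sg(Z(t))=A(t)Z(t).
\end{equation}
If we write $Z_k=ZW_k$, the coefficient of $t^k$ in \eqref{eq:series}, for $k\geq1$, reads
$$
\sg(W_k)=W_k+(AZ)^{-1}\sum_{j<k}A_{k-j}Z_j .
$$
Applying Lemma \ref{lem:sum} to one entry of $W_k$ after another, we get $\sg$-simple rings $\cR_k=\cR_{k-1}[Z_k]$
with the same constants as $\cR_0$. Their union $\cR$ satisfies 2 and 3.

\medskip
\emph{The embedding.} Let $\pi:\cR\to L$ be the quotient by a maximal ideal, not required to be a $\sg$-ideal.
Extend $\partial$ from $F$ to the field $L$. The ring of sequences $T=L^\Z$ is a $(\sg,\partial)$-ring, where $\sg$ is the
shift $(a_n)_n\mapsto(a_{n+1})_n$ and $\partial$ acts termwise. The map
$$
\cR\longrightarrow T,\qquad r\longmapsto\big(\pi(\sg^n r)\big)_{n\in\Z}
$$
is a $\sg$-morphism, hence injective. Its restriction to $F$ commutes with $\partial$, because $\sg$ and $\partial$
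commute on $F$. We identify $\cR$ with its image, and let $p:M\to\cR$ be as in Lemma \ref{lem:basis}.

\medskip
\emph{The projection.} The derivation $\theta=\partial-\frac{d}{dt}$ of $T[[t]]$ commutes with $\sg$ and kills $A(t)$.
So $\theta Z(t)$ is also a solution of \eqref{eq:series}, and $Z(t)^{-1}\theta Z(t)=\sum_k\Gamma_kt^k$ is fixed by $\sg$.
In other words,
\begin{equation}\label{eq:key}
\partial Z_k=(k+1)Z_{k+1}+\sum_{j\leq k}Z_j\Gamma_{k-j},\qquad\hbox{with all $\Gamma_i\in M_\nu(T^\sg)$.}
\end{equation}
Thus $\partial$ sends $F$ and the entries of all the $Z_k$ into the $\cR$-module $M$. By the Leibniz rule, it sends
$\det Z^{-1}$, and then all of $\cR$, into $M$. Set
$$
D=p\circ\partial:\cR\longrightarrow\cR .
$$
It is a derivation because $p$ is $\cR$-linear. It commutes with $\sg$ because $p$ and $\partial$ do. It agrees with
$\partial$ on $F$ because $p$ is the identity on $F$. Finally, applying $p$ to \eqref{eq:key} gives
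$$
(k+1)Z_{k+1}=DZ_k-\sum_{j\leq k}Z_j\,p(\Gamma_{k-j}),
$$
where the matrices $p(\Gamma_i)$ have their entries in $\cR^\sg\subset\cR_0$. By induction on $k$, the entries of
every $Z_k$ lie in $F\{Z,\det Z^{-1}\}_D$. This proves 1.
\end{proof}

From now on we write $\partial$ for $D$.

\begin{cor}\label{cor:const}
If $K$ is algebraically closed, then $\cR^\sg=K$.
\end{cor}

\begin{proof}
By \cite[Lemma 1.8]{vdPS97}, a $\sg$-simple extension of $F$ which is finitely generated as an $F$-algebra has
constants $K$, provided $K$ is algebraically closed. Apply this to $\cR_0$.
\end{proof}

\begin{rmk}
For arbitrary $K$, the theorem gives $\cR^\sg=K$ as soon as \eqref{eq:sys} has a classical Picard-Vessiot ring
without new constants. The construction also shows that $\cR$ is a polynomial ring over $\cR_0$, in at most
countably many variables.
\end{rmk}

\begin{rmk}
Projection need not preserve the commutation of two derivations, and the statement itself fails for two.
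Let $K$ be an algebraic closure of $\C(u,v)$, with $\partial_1=u\frac{\partial}{\partial u}$ and
$\partial_2=v\frac{\partial}{\partial v}$. Let $F=K(x)$, with $\sg$ trivial on $K$, $\sg(x)=x+1$, $\partial_1x=0$ and
$\partial_2x=1$. Suppose that $\sg(y)=uy$ has an invertible solution $z$ in a $(\sg,\partial_1,\partial_2)$-extension
with constants $K$, the three operators commuting. Then $c_1=z^{-1}\partial_1z-x$ and $c_2=z^{-1}\partial_2z$ lie in $K$,
and $\partial_1c_2-\partial_2c_1=1$. Taking normalized traces, we may assume $c_1,c_2\in\C(u,v)$. But in
$\C((u))((v))$ the coefficient of $u^0v^0$ in $\partial_1c_2-\partial_2c_1$ is zero, a contradiction.
\end{rmk}

\subsection{Descent of the Galois group}

\emph{In this subsection, $\cR=F\{Z,\det Z^{-1}\}_\partial$ is a $\sg$-simple $\partial$-Picard-Vessiot ring with
$\cR^\sg=K$.} By Theorem \ref{thm:main} and Corollary \ref{cor:const}, one exists if $K$ is algebraically closed.
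We let $\sg$ act trivially on every $K$-$\partial$-algebra $S$. Choosing a $K$-basis of $S$ shows that
$(\cR\otimes_KS)^\sg=S$.

Let us recall the group of \cite{HS08}. Assume $K$ algebraically closed, let $\wtilde K$ be a differential closure of
$K$, and let $\wtilde F$ be the fraction field of the domain $F\otimes_K\wtilde K$. The group $\Gal^\partial(A)$ consists of
the $(\sg,\partial)$-automorphisms over $\wtilde F$ of the total ring of fractions of a $\partial$-Picard-Vessiot ring over
$\wtilde F$. Its action on a fundamental solution makes it a Kolchin closed subgroup of $GL_\nu(\wtilde K)$.
The choice of the ring does not matter: over a field with differentially closed constants, any two
$\partial$-Picard-Vessiot rings for the same system are isomorphic \cite[Proposition 6.16]{HS08}.

\begin{prop}\label{prop:group}
The functor on $K$-$\partial$-algebras
$$
G_A:S\longmapsto\Aut^{\sg,\partial}(\cR\otimes_KS/F\otimes_KS)
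$$
is represented by a closed $\partial$-subgroup scheme of $GL_\nu$ over $K$. If $K$ is algebraically closed,
$G_A$ becomes isomorphic to $\Gal^\partial(A)$ over $\wtilde K$.
\end{prop}

\begin{proof}
View $\cR\otimes_F\cR$ as an extension of $\cR$ through the left factor, and let $H=(\cR\otimes_F\cR)^\sg$.
The matrix $U=(Z\otimes1)^{-1}(1\otimes Z)$ is fixed by $\sg$, and $K\{U,\det U^{-1}\}_\partial\subset H$ spans
$\cR\otimes_F\cR$ over $\cR$. By Lemma \ref{lem:basis},
$$
\cR\otimes_F\cR\cong\cR\otimes_KH\qquad\hbox{and}\qquad H=K\{U,\det U^{-1}\}_\partial .
$$
Hence there are bijections, natural in $S$, between sets of $(\sg,\partial)$-algebra morphisms:
$$
\End_{F\otimes_K S}(\cR\otimes_KS)\cong\Hom_F(\cR,\cR\otimes_KS)
\cong\Hom_\cR(\cR\otimes_F\cR,\cR\otimes_KS)\cong\Hom_K(H,S).
$$
An endomorphism $\tau$ corresponds to the morphism sending $U$ to $g_\tau=Z^{-1}\tau(Z)\in GL_\nu(S)$.

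Every such $\tau$ is an automorphism; to see this we may assume $S\neq0$. It is surjective because
$Z=\tau(Zg_\tau^{-1})$. It is injective by Lemma \ref{lem:basis}, applied to the embedding
$\tau|_\cR:\cR\to\cR\otimes_KS$, whose product map is $\tau$ itself. So $H$ represents $G_A$.
Since $g_{\tau\tau'}=g_\tau g_{\tau'}$ and $H$ is a quotient of $K\{X,\det X^{-1}\}_\partial$, the first assertion follows.

Now let $K$ be algebraically closed and put $B=\cR\otimes_K\wtilde K$. The field $\wtilde K$ embeds in the constants
of the quotient of $B$ by any maximal $\sg$-ideal. By Lemma \ref{lem:basis} that ideal is zero, so $B$ is $\sg$-simple.
Let $B'$ be a nonzero localization of $B$ at a multiplicative set preserved by $\sg$ and $\sg^{-1}$. Every nonzero ideal of $B'$
meets $B$ nontrivially, so $B'$ is $\sg$-simple. For $c\in(B')^\sg$, the set $\{b\in B:bc\in B\}$ is a nonzero
$\sg$-ideal, so $(B')^\sg=B^\sg=\wtilde K$. This applies to $\wtilde\cR=\cR\otimes_F\wtilde F$ and to its total ring of
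fractions $\wtilde L$. Thus $\wtilde F^\sg=\wtilde L^\sg=\wtilde K$, and $\wtilde\cR$ is a $\partial$-Picard-Vessiot ring
over $\wtilde F$.

A $(\sg,\partial)$-automorphism of $\wtilde L/\wtilde F$ sends $Z$ to $Zg$ with $g\in GL_\nu(\wtilde L^\sg)=GL_\nu(\wtilde K)$,
so it restricts to an element of $G_A(\wtilde K)$. Conversely, each element of $G_A(\wtilde K)$ extends uniquely to $\wtilde L$.
Therefore $\Gal^\partial(A)=G_A(\wtilde K)$ inside $GL_\nu(\wtilde K)$.
Finally, $\cR$ is reduced, its nilradical being a $\sg$-ideal. As the characteristic is zero, $\cR\otimes_F\cR$, $H$ and
$H\otimes_K\wtilde K$ are reduced as well. By the differential Nullstellensatz, $H\otimes_K\wtilde K$ is the
coordinate ring of $\Gal^\partial(A)$.
\end{proof}

\end{document}
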